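\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assume}[thm]{Assumption}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\I{\mathcal I}\def\K{\mathcal K}\def\cP{\mathcal P}\def\cS{\mathcal S}\def\G{\mathcal G}
\def\ep{\varepsilon}\def\Om{\Omega}\def\p{\partial}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Div}{div}\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Neumann Homogenization with a Singular Drift in General Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear periodic equations with a centered singular drift and an oscillating Neumann or oblique condition in a smooth bounded domain. We prove homogenization whenever the set of boundary points with a rational normal is countable. This covers all strictly convex domains and almost every rotation of every domain. In the plane it suffices that this set have zero length. In dimensions three and higher we show that zero surface measure does not suffice, even for the homogeneous Neumann condition.
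\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of The Main Results}
Let $d\ge1$, and let $\Om\subset\R^{d+1}$ be a bounded $C^\infty$ domain with inner unit normal $n$. Our subject is the limit, as $\ep\to0$, of the solutions of
\begin{equation}\label{eq:eps}
\begin{cases}
\Tr(A(\frac x\ep)D^2u^\ep)+\frac1\ep B(\frac x\ep)\cdot\nabla u^\ep-u^\ep=f&\text{in }\Om\\
\beta(x,\frac x\ep)\cdot\nabla u^\ep=g(x,\frac x\ep)&\text{on }\p\Om.
\end{cases}
\end{equation}
The coefficients are periodic in the fast variable, $B$ is centered, and $\beta\cdot n=1$. For $\beta=n$, Guillen and Schwab \cite{GS} proved homogenization in a strip with an irrational normal. The term $-u^\ep$ takes the place of the Dirichlet side of their strip. A bounded domain always has rational normals, and we set
\[
\Gamma=\{x\in\p\Om:\ n(x)\in\R\Z^{d+1}\}.
\]
With $\bar A$ the usual homogenized matrix, the effective problem is
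\begin{equation}\label{eq:eff}
\begin{cases}
\Tr(\bar AD^2\bar u)-\bar u=f&\text{in }\Om\\
\bar\beta(x)\cdot\nabla\bar u=\bar g(x)&\text{on }\p\Om.
\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
Under Assumptions \ref{as:1} and \ref{as:2}, there are bounded continuous functions $\bar\beta,\bar g$ on $\p\Om\setminus\Gamma$, with $\bar\beta\cdot n=1$, whose values at $x$ depend only on $A$, $B$, $n(x)$, $\beta(x,\cdot)$, $g(x,\cdot)$, such that the following holds. Suppose that
\begin{itemize}
\item[(a)] $\Gamma$ is countable, or
\item[(b)] $d=1$ and $\Gamma$ has zero length.
\end{itemize}
Then \eqref{eq:eff} has exactly one solution $\bar u$ in the sense of Definition \ref{def:sol}, and $u^\ep\to\bar u$ uniformly in $\overline\Om$.
\end{thm}

\begin{cor}
The conclusion holds in every smooth strictly convex domain, and in almost every rotation of any smooth bounded domain.
\end{cor}

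Indeed, in the first case the Gauss map is injective. In the second, Sard's theorem shows that for almost every rotation all rational directions are regular values of the Gauss map, and so have finite preimages.

For the co-normal problem of \cite{BLP}, it is enough in any dimension that $\Gamma$ have zero surface measure. One would like to prove Theorem \ref{thm:main} under that hypothesis alone. Our second result shows that this cannot be done.

\begin{thm}\label{thm:counter}
Let $d\ge2$, $\beta=n$ and $g=0$. There are smooth $A,B,f$ satisfying Assumptions \ref{as:1} and \ref{as:2}, with $\bar A=\mathrm{Id}$, and a bounded $C^\infty$ domain for which $\Gamma$ has zero surface measure, such that $u^\ep$ does not converge, even locally uniformly in $\Om$. For these coefficients $\bar\beta$ has no continuous extension from the irrational normals to the sphere.
\end{thm}

\subsection{Heuristics}
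As in \cite{GS}, we use the Dirichlet-to-Neumann map to move the cell problem to the boundary. Even when $\beta=n$, the drift $B$ produces a tangential derivative there, and it has the same order as the map itself. This causes two difficulties.

The first is to identify $\bar\beta$ and $\bar g$ without a Lipschitz bound for correctors. We lift the boundary operator to the torus and express the effective coefficients through its invariant measures (Section \ref{sec:op}). An entropy estimate prevents these measures from being singular, and uniqueness follows for irrational normals (Section \ref{sec:inv}).

The second is uniqueness for \eqref{eq:eff}. The jumps of $\bar\beta$ multiply a gradient that need not be bounded, so they cannot simply be covered with barriers. We use the Rellich identity near irrational points, complex analysis in the plane, and the Harnack inequality at isolated exceptional points (Section \ref{sec:uniq}).

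In Theorem \ref{thm:counter}, a flat face is corrugated repeatedly, in alternating directions. The part that stays flat shrinks to a null set, but each corrugation passes the sign of the tangential drift on that part up to the next larger scale. That sign depends on the fractional part of $1/\ep$.

\section{Background and Assumptions}

\subsection{Background}\

\textbf{Flat boundaries.} Rational half-spaces were treated by Tanaka \cite{Ta} and by Barles, Da Lio, Lions and Souganidis \cite{BDLS}. Extensions of Tanaka's formula, still written as an integral over a boundary torus, are quoted in \cite{AN}. Irrational strips were treated in \cite{CKL,CK1} without drift and in \cite{GS} with it. Choi and Kim \cite{CK2} proved homogenization in strips for nonlinear oblique conditions, with Lipschitz coefficients and no drift. They leave general domains open, and point to the tangential derivatives near rational points as the obstacle. Theorem \ref{thm:main} addresses this question for linear problems.

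\textbf{Curved boundaries.} The co-normal case goes back to \cite{BLP}; see \cite{SZ} for rates. For drift-free nonlinear equations and the condition $\p_nu^\ep=g(x/\ep)$, general domains are treated in \cite{CK1} when the effective operator is rotation invariant. Feldman \cite{Fe} showed that Dirichlet problems can homogenize despite discontinuous effective data. Feldman and Kim \cite{FK} described such discontinuities by a second cell problem, as we do in Lemma \ref{lem:dir}. In these works the direction of the effective derivative is continuous or plays no role. For the Dirichlet problem with singular drift see \cite{JZ}.

\textbf{Sources of the methods.} The perturbed test function method is due to Evans \cite{Ev}. Lemma \ref{lem:exp} is a simple relative of the expansions in \cite{KLS}. Deducing unique ergodicity from absolute continuity follows \cite{PV}, and Lemma \ref{lem:ent} is in the spirit of \cite{FKP,DR}. The planar invariant density we use is the one in \cite{BCMR}. Lemma \ref{lem:point} is a boundary analogue of the one-point uniqueness arguments for discontinuous coefficients \cite{CEF,Sa}. Producing non-uniqueness by reiterated homogenization is an idea of Nadirashvili \cite{Na}.

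\subsection{Assumptions}
Write $\T=\R^{d+1}/\Z^{d+1}$ and $Lu=\Tr(A(y)D^2u)+B(y)\cdot\nabla u$, and fix $\gamma\in(0,1)$.

\begin{assume}\label{as:1}
$A,B\in C^\gamma(\T)$, the matrix $A$ is symmetric and uniformly elliptic, and $\int_\T Bm\,dy=0$, where $m$ is the invariant probability density of $L$ on $\T$.
\end{assume}

\begin{assume}\label{as:2}
$f\in C^\gamma(\overline\Om)$, $\beta,g\in C^\gamma(\p\Om\times\T)$, and $\beta(x,y)\cdot n(x)=1$.
\end{assume}

Assumption \ref{as:1} is that of \cite{GS}. It provides periodic $C^{2,\gamma}$ correctors $\chi,\chi^{ij}$, with $L\chi=-B$, and a positive definite $\bar A$; see \cite[Chp. 3]{BLP} and \cite[App. A]{GS}. Set $L^\ep=\Tr(A(\frac x\ep)D^2)+\frac1\ep B(\frac x\ep)\cdot\nabla$ and $\phi^{[\ep]}=\phi+\ep\chi(\frac x\ep)\cdot\nabla\phi+\ep^2\chi^{ij}(\frac x\ep)\p_{ij}\phi$. Then
\begin{equation}\label{eq:two}
|L^\ep\phi^{[\ep]}-\Tr(\bar AD^2\phi)|\le C(\ep|D^3\phi|+\ep^2|D^4\phi|).
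\end{equation}
We make a linear change of variables so that $\bar A=\mathrm{Id}$, and renormalize $\beta$ and $g$. This changes the lattice, but we keep the name $\T$. The only arithmetic fact we use is preserved: if $x\notin\Gamma$, no nontrivial character of $\T$ is constant along $n(x)^\perp$.

\subsection{Notation}
Primes on vectors and on $\nabla$, $\Div$ denote tangential parts. On a smooth domain $D$, the smooth function $\varrho$ equals the distance to $\p D$ near $\p D$. We fix $\phi_0=C-\varrho\geq0$ with $\Delta\phi_0-\phi_0\le-1$.

A \emph{boundary datum} on $D$ is a compact set $\K$ of triples $(x,b,c)$, with $x\in\p D$, $b\cdot n(x)=1$ and $c\in\R$, whose fibers $\K(x)$ are nonempty. Let $\Lambda\ge0$. An upper semicontinuous $u$ is a \emph{subsolution} of
\begin{equation}\label{eq:bc}
b\cdot\nabla u-\Lambda u=c,\qquad(b,c)\in\K,
\end{equation}
if, whenever $\phi\in C^1$ and $u-\phi$ has a local maximum relative to $\overline D$ at $x\in\p D$, some $(b,c)\in\K(x)$ satisfies $b\cdot\nabla\phi(x)-\Lambda u(x)\ge c$. Supersolutions are defined symmetrically, and a solution is both. When $\Lambda$ is not mentioned it is $0$. The inequality
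\begin{equation}\label{eq:ext}
|\p_nw|\le K|\nabla'w|+M
\end{equation}
means $\p_n\phi\ge-K|\nabla'\phi|-M$ for test functions from above, and $\p_n\phi\le K|\nabla'\phi|+M$ for those from below.

\begin{DEF}\label{def:sol}
A function $u\in C^2(\Om)\cap C(\overline\Om)$ solves \eqref{eq:eff} if it solves the interior equation, and solves \eqref{eq:bc} for some boundary datum with $\K(x)=\{(\bar\beta(x),\bar g(x))\}$ for all $x\notin\Gamma$.
\end{DEF}

The standard results we rely on are collected in Appendix \ref{app}.

\section{Structural Features of the Boundary Operator}\label{sec:op}

Fix $x\in\p\Om$, and abbreviate $n=n(x)$, $\beta=\beta(x,\cdot)$, $g=g(x,\cdot)$. For $z\in\R^{d+1}$ put $s=(y-z)\cdot n$ and $H_z=\{s>0\}$. The functions $\ell_p=p\cdot(y+\chi(y))$ satisfy $L\ell_p=0$. For a fixed large $N$,
\[
\vartheta_z(y)=\sqrt{1+|y-z|^2}-Ne^{Ns}\quad\text{satisfies}\quad L\vartheta_z\le-1\ \text{in }H_z.
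\]

\begin{lem}[Maximum principle]\label{lem:mp}
Let $w\in C^2(H_z)\cap C^1(\overline{H_z})$ be bounded above, with $Lw\ge0$. For each $\kappa>0$ there is a point of $\p H_z$ where $w\ge\sup w-\kappa$ and $\beta\cdot\nabla w\le\kappa$.
\end{lem}

\begin{proof}
Maximize $w-\kappa_1\ell_n-\kappa_2\vartheta_z$ over $\{0\le s\le R\}$, taking $\kappa_1$ small, then $R$ large, then $\kappa_2$ small. The maximum is attained, and it is neither interior nor on $\{s=R\}$. The maximum point has the stated properties.
\end{proof}

Let $\mathcal D$ consist of the $F\in C(\T)$ whose restrictions to the hyperplanes $\p H_z$ are uniformly bounded in $C^{1,\gamma}$. For such $F$, let $W^z_F$ be the unique bounded solution of $LW=0$ in $H_z$ with $W=F$ on $\p H_z$. The function $\Phi^z_p=\ell_p-W^z_{p\cdot\chi}$ is the solution that equals $p\cdot y$ on $\p H_z$ and stays within $C|p|$ of $p\cdot y$. Define the operator $\I$ and the vector field $a$ on $\T$ by
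\[
\I F(z)=\beta(z)\cdot\nabla W^z_F(z),\qquad a(z)\cdot p=\beta(z)\cdot\nabla\Phi^z_p(z).
\]
By Schauder estimates and uniqueness, $\I F\in C(\T)$. For the same reason $a$, and $\I F$ for smooth $F$, are jointly continuous in $(x,z)$. Hopf's lemma gives $a\cdot n=\p_n\Phi^z_n(z)>0$, and by compactness this holds uniformly. Note also that $\I F\le0$ at a maximum point of $F$.

Let $\cP(x)$ be the set of probability measures $\mu$ on $\T$ such that $\int\I F\,d\mu=0$ for all smooth $F$. By mollification, the identity then holds for all $F\in\mathcal D$.

\begin{lem}[Duality]\label{lem:HB}
The set $\cP(x)$ is nonempty. If $G\in C(\T)$ and $\int G\,d\mu<0$ for all $\mu\in\cP(x)$, then $\I F+G<0$ on $\T$ for some smooth $F$.
\end{lem}

\begin{proof}
If the affine space $G+\I(C^\infty)$ misses the open cone of negative functions, the Hahn--Banach theorem gives $\mu\in\cP(x)$ with $\int G\,d\mu\ge0$. This applies to $G=0$, since $\I F\ge0$ at a minimum point of $F$.
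\end{proof}

The continuity noted above shows that
\begin{equation}\label{eq:K0}
\K_0(x)=\left\{\frac{\big(\int a\,d\mu,\ \int g\,d\mu\big)}{\int a\cdot n\,d\mu}:\ \mu\in\cP(x)\right\}
\end{equation}
defines a boundary datum on $\Om$.

\section{Uniqueness of the Invariant Measure}\label{sec:inv}

\begin{prop}\label{prop:inv}
If $x\notin\Gamma$, then $\cP(x)$ has exactly one element.
\end{prop}

We define $(\bar\beta(x),\bar g(x))$, for $x\notin\Gamma$, to be the single element of $\K_0(x)$. These functions are bounded and continuous because $\K_0$ is compact.

Throughout this section $x\notin\Gamma$. Let $P_t$ denote convolution on $\T$, along $n^\perp$, with the Poisson kernel of the half-space. Every nontrivial character decays exponentially under $P_t$.

\begin{lem}\label{lem:exp}
For smooth $F$ and all large $t$,
\[
\big|\I(P_tF)-(a\cdot n)\,\p_tP_tF-a\cdot\nabla'P_tF\big|\le Ct^{-3/2}\|F\|_\infty.
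\]
\end{lem}

\begin{proof}
Assume $\|F\|_\infty=1$ and fix $z$. The function $\phi(y)=P_{t+s}F(y-sn)$ is harmonic in $H_z$, and $|D^j\phi|\le C_j(t+s)^{-j}$. Let $W=W^z_{P_tF}$ and $\psi=-(t+s)^{-1}$. By \eqref{eq:two}, $|L\phi^{[1]}|\le C(t+s)^{-3}$ and $L\psi^{[1]}\le-(t+s)^{-3}$ for large $t$. Lemma \ref{lem:mp}, applied to $\pm(W-\phi^{[1]})-C\psi^{[1]}$, gives $|W-\phi|\le C/t$.

Put $p=\nabla\phi(z)$ and $E=W-\Phi_p^z-\phi(z)+p\cdot z$. Then $LE=0$ and $|E|\le C/t+C|y-z|^2/t^2$. On $\p H_z$, the function $E$ is the first order Taylor remainder of $\phi$ at $z$. With $r=\sqrt t$, consider the harmonic polynomial
\[
q=|(y-z)'|^2+d\,s(2r-s)\quad\text{on the cylinder}\quad\{|(y-z)'|<r,\ 0<s<r\}.
\]
We have $|E|\le Ct^{-2}q$ on the boundary of the cylinder, while $Lq^{[1]}=0$ and $|q^{[1]}-q|\le Cr$. Hence $|E|\le Ct^{-2}(q+r)$ inside, and $|E|\le Ct^{-3/2}$ in $B_1(z)\cap H_z$. The Schauder estimate gives $|\nabla E(z)|\le Ct^{-3/2}$. The quantity to be bounded is $|\beta(z)\cdot\nabla E(z)|$.
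\end{proof}

\begin{lem}[Entropy estimate]\label{lem:ent}
If $\mu\in\cP(x)$ and $T$ is large, then $P_T\mu$ is not singular with respect to Lebesgue measure on $\T$.
\end{lem}

\begin{proof}
Let $w$ and $J$ be the measures $(a\cdot n)\mu$ and $a'\mu$, both divided by $\int a\cdot n\,d\mu$. Then $w$ is a probability measure comparable to $\mu$, and $|J|\le Kw$. By Lemma \ref{lem:exp}, the total variation of $\p_tP_tw-\Div'P_tJ$ is at most $Ct^{-3/2}$. Take an approximate identity $\varphi_k$ made of strictly positive trigonometric polynomials, and set
\[
\rho(\cdot,t)=P_{T+t}(\varphi_k*w),\qquad j(\cdot,t)=P_{T+t}(\varphi_k*J),\qquad\xi=j/\rho.
\]
In this proof $\nabla=(\nabla',\p_t)$, $\Delta$ is the corresponding Laplacian, and $\iint$ is the integral over $\T\times(0,\infty)$. The functions $\rho>0$ and $j$ are harmonic, and they converge exponentially to constants as $t\to\infty$, with $\rho\to1$. For smooth functions $h$ of $(\rho,j)$ we have $\int h|_{t=0}-h|_{t=\infty}=\iint t\,\Delta h$. Since $\Delta(|j|^2/\rho)=2\rho|\nabla\xi|^2$,
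\begin{equation}\label{eq:carl}
\iint t\rho|\nabla\xi|^2\le K^2.
\end{equation}

Let $\Psi$ be smooth and zero on $(0,1]$, with $0\le\Psi''(r)\le1/r$ and $\Psi''$ compactly supported. The number $N=\Psi'(\infty)$ can be as large as we wish. Put
\[
S=\int\Psi(\rho(\cdot,0))=\iint t\,\Psi''(\rho)|\nabla\rho|^2,
\]
and let $\Xi'(r)=r\Psi''(r)$. We replace $\p_t\rho$ by $\Div'(\rho\xi)$ and integrate by parts, first along $\T$, then in $t$, and then along $\T$ again:
\begin{align*}
S=-\iint\Psi'(\rho)\p_t\rho&\le\iint\xi\cdot\nabla'\Xi(\rho)+CNT^{-1/2}\\
&=-\iint t\big(\p_t\xi\cdot\nabla'\Xi(\rho)-\Div'\xi\ \p_t\Xi(\rho)\big)+CNT^{-1/2}.
\end{align*}
Now $|\nabla\Xi(\rho)|^2\le\rho\Psi''(\rho)|\nabla\rho|^2$. So \eqref{eq:carl} and the Cauchy--Schwarz inequality give $S\le CK\sqrt S+CNT^{-1/2}$, and therefore $S\le CK^2+CNT^{-1/2}$.

There is $M$ such that $\Psi(r)\ge N(r-M)_+$. If $P_Tw$ were singular, then $\int(\rho(\cdot,0)-M)_+\to1$ as $k\to\infty$. This would give $N\le CK^2+CNT^{-1/2}$, which is false for large $T$ and $N$.
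\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Let $G$ be smooth, and let $\mu$ attain $\lambda^+=\max_{\cP(x)}\int G\,d\mu$. For $\delta>0$, let $V^z$ be the bounded solution of $LV=0$ in $H_z$ with $\delta V-\beta\cdot\nabla V=G$ on $\p H_z$. By Lemma \ref{lem:mp} it is unique and $|\delta V^z|\le\|G\|_\infty$. Thus $v_\delta(z)=V^z(z)$ belongs to $\mathcal D$ and solves
\[
\delta v_\delta-\I v_\delta=G\quad\text{on }\T.
\]
In particular $\int\delta v_\delta\,d\mu=\lambda^+$. For $\lambda>\lambda^+$, Lemma \ref{lem:HB} gives $F$ with $\I F+G<\lambda$. Evaluating at a maximum point of $v_\delta-F$ shows that $\delta v_\delta\le\lambda+2\delta\|F\|_\infty$. Hence $\max\delta v_\delta\to\lambda^+$, and the bounded nonnegative functions $e_\delta=\max\delta v_\delta-\delta v_\delta$ tend to $0$ in $L^1(\mu)$.

The function $\max\delta v_\delta-\delta V^z$ is nonnegative, is annihilated by $L$, and has oblique derivative $O(\delta)$. The Harnack inequality (Lemma \ref{lem:H}) gives
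\[
e_\delta(z+h)\le C_h(e_\delta(z)+\delta)\quad\text{for }h\in n^\perp.
\]
By dominated convergence, $e_\delta\to0$ in $L^1(P_t\mu)$ for every $t$. By Lemma \ref{lem:ent}, $P_T\mu\ge\rho\,dz$ for some nonzero $0\le\rho\in L^1(\T)$. Then $P_{T+t}\mu\ge P_t\rho\,dz$, and $P_t\rho\to\int\rho>0$ in $L^1$ as $t\to\infty$. It follows that $e_\delta\to0$, and so $\delta v_\delta\to\lambda^+$, in $L^1(dz)$.

The same argument for $-G$ shows that this limit equals $\min_{\cP(x)}\int G\,d\mu$. So all elements of $\cP(x)$ agree on every smooth $G$.
\end{proof}

\begin{rem}
This recovers the strip theorem of \cite{GS}, now for oblique $\beta$. For $p=(\bar g\pm\kappa)n$, Lemma \ref{lem:HB} yields sub- and supersolutions $\Phi_p^0+W_F^0$ of the microscopic problem that stay a bounded distance from $p\cdot y$. After rescaling they trap the solution in the strip.
\end{rem}

\section{The Effective Boundary Condition}

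This section needs no hypothesis on $\Gamma$.

\begin{lem}\label{lem:touch}
Let $\phi$ be smooth and $x_0\in\p\Om$. Suppose that, along a sequence $\ep\to0$, points $x_\ep\in\p\Om$ tend to $x_0$ and maximize $u^\ep-\phi^{[\ep]}$ over a fixed neighborhood of $x_0$ in $\overline\Om$. If $u^\ep(x_\ep)$ is bounded below, then $b\cdot\nabla\phi(x_0)\ge c$ for some $(b,c)\in\K_0(x_0)$.
\end{lem}

\begin{proof}
Suppose not, and use the notation of Section \ref{sec:op} at $x_0$. Let $p=\nabla\phi(x_0)$ and $q=p+\kappa n$. For small $\kappa>0$ we have $\int(a\cdot q-g)\,d\mu<0$ for all $\mu\in\cP(x_0)$. By Lemma \ref{lem:HB} there are $F$ and $\kappa_1>0$ such that, for every $z$, the function $S^z=\Phi^z_q+W^z_F$ satisfies
\[
LS^z=0,\qquad|S^z-q\cdot y|\le C,\qquad\beta\cdot\nabla S^z\le g-\kappa_1\ \text{on }\p H_z.
\]
Moreover $\nabla S^z$ is bounded in $C^\gamma$, uniformly in $z$.

Put $y_\ep=x_\ep/\ep$ and $U(y)=(u^\ep(\ep y)-u^\ep(x_\ep))/\ep$. On any fixed ball $B_{R'}(y_\ep)$, and for small $\ep$, we have $U\le p\cdot(y-y_\ep)+C$ with $C$ independent of $R'$. Choose $z=y_\ep-o(1)n$ so that, in this ball, $\Om/\ep$ lies in $H_z$ and its boundary is within $o(1)$ of $\p H_z$. Let
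\[
Z=U-(S^z-q\cdot y_\ep)-\kappa_2\vartheta_z.
\]
Fix $R$ large, then $\kappa_2$ small, then $R'$ large. We have $Z(y_\ep)\ge-C$, and $Z\le C-\kappa s-\kappa_2|y-y_\ep|$ where $s\le R$. So the maximum of $Z$ over $\overline{\Om/\ep}\cap\{s\le R\}\cap\overline{B_{R'}(y_\ep)}$ is attained at a point with $s<R$ and $|y-y_\ep|<R'$.

At that point $U$, and hence $u^\ep$, is bounded below. If the point is interior, then $LZ\ge\ep(u^\ep+f)+\kappa_2>0$ there. If it is on $\p\Om/\ep$, then $\beta(\ep y,y)\cdot\nabla Z\ge\kappa_1-C\kappa_2-o(1)>0$ there. Both are impossible at a maximum.
\end{proof}

\begin{prop}\label{prop:relax}
The functions $u^\ep$ are uniformly bounded as $\ep\to0$. Along any sequence, their upper and lower half-relaxed limits $u^*$ and $u_*$ are respectively a viscosity subsolution and supersolution of $\Delta u-u=f$ in $\Om$, and of \eqref{eq:bc} with datum $\K_0$.
\end{prop}

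\begin{proof}
Take $\phi=M\phi_0$ with $M$ large. Suppose that $\max(u^\ep-\phi^{[\ep]})>0$ along a sequence. By \eqref{eq:two} the maximum is attained on $\p\Om$, and Lemma \ref{lem:touch} contradicts $b\cdot\nabla\phi=-M$. The lower bound is symmetric.

The interior inequalities follow from \eqref{eq:two}, as in \cite{Ev}. At the boundary, Lemma \ref{lem:test} lets us assume that $u^*-\phi$ has a strict local maximum and that $\Delta\phi$ is very negative. The nearby maxima of $u^\ep-\phi^{[\ep]}$ then lie on $\p\Om$, and Lemma \ref{lem:touch} applies. For $u_*$, change the signs of $u^\ep$, $f$ and $g$.
\end{proof}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:uniq}

Let $u_f\in C^2(\overline\Om)$ solve $\Delta u_f-u_f=f$ with zero boundary values. Subtracting $u_f$ replaces $c$ by $c-\p_nu_f$. In this section we may therefore take the effective interior equation to be $\Delta v=v$.

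\subsection{Upper and lower envelopes}
Let $\K$ be a boundary datum on a smooth bounded domain $D$, and let $\Lambda\ge0$. A partition of unity at scale $1/k$ gives smooth, uniformly bounded $\beta_k,g_k,\omega_k$ on $\p D$, with $\beta_k\cdot n=1$, such that:
\begin{itemize}
\item $|(b,c)-(\beta_k,g_k)(x)|<\omega_k(x)$ for all $(b,c)\in\K(x)$;
\item if $x_k\to x$, then $(\beta_k,g_k)(x_k)$ accumulates only in the convex hull of $\K(x)$, and $\limsup\omega_k(x_k)\le\operatorname{diam}\K(x)$.
\end{itemize}
By (F2) there are smooth solutions $v_k^\pm$ of
\[
\Delta v=v\ \text{in }D,\qquad\beta_k\cdot\nabla v\pm\omega_k\sqrt{1+|\nabla'v|^2}-\Lambda v=g_k\ \text{on }\p D.
\]
For all $(b,c)\in\K(x)$ they satisfy $\pm(b\cdot\nabla v_k^\pm-\Lambda v_k^\pm-c)<0$. Using them as test functions, we see that every subsolution of $\Delta v=v$ and \eqref{eq:bc} lies below $v_k^+$, and every supersolution lies above $v_k^-$. In particular $v_k^-\le v_k^+$.

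Since $\sqrt{1+|q|^2}=(q\cdot q+1)/\sqrt{1+|q|^2}$, they also satisfy linear conditions
\begin{equation}\label{eq:lin}
b_k^\pm\cdot\nabla v_k^\pm-\Lambda v_k^\pm=c_k^\pm,\qquad b_k^\pm\cdot n=1,\qquad|(b_k^\pm,c_k^\pm)-(\beta_k,g_k)|\le\omega_k.
\end{equation}
They are therefore bounded by a multiple of $\phi_0$, and equicontinuous by Lemma \ref{lem:H}. Along a subsequence, $v_k^\pm\to v^\pm$ uniformly. By Lemma \ref{lem:test}, the limits solve \eqref{eq:bc} for a datum that agrees with $\K$ wherever $\K(x)$ is a single point.

\begin{lem}\label{lem:two}
Suppose that $\K(x)$ is a single point for almost every $x\in\p D$, and that either
\begin{itemize}
\item[(i)] $d=1$ and $D$ is simply connected, or
\item[(ii)] $|b-\beta_0(x)|\le1/25$ on $\K$, for a smooth field $\beta_0$ with $\beta_0\cdot n=1$.
\end{itemize}
If $\Lambda$ is large, depending only on $D$ and $\beta_0$, then $\Delta v=v$ and \eqref{eq:bc} have at most one common solution.
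\end{lem}

\begin{proof}
It suffices to show that $v^+=v^-$. Both sequences $(b_k^\pm,c_k^\pm)$ converge boundedly and almost everywhere to the same pair $(b,c)$.

(i) Let $\mathbf t$ be the unit tangent with $(\mathbf t,n)$ positively oriented, and write $b^\pm_k=n+\tan\theta^\pm_k\,\mathbf t$. Let $\Theta_k^\pm$ be holomorphic in $D$, with real part $\theta_k^\pm$ on $\p D$, and real at a fixed point. Then $m_k^\pm=\operatorname{Re}e^{-i\Theta_k^\pm}$ is positive and harmonic, and its conjugate $\operatorname{Im}e^{-i\Theta_k^\pm}$ equals $-m_k^\pm\tan\theta_k^\pm$ on $\p D$. Green's formula and the Cauchy--Riemann equations give
\[
\int_Dm_k^\pm v_k^\pm=-\int_{\p D}m_k^\pm\,b_k^\pm\cdot\nabla v_k^\pm=-\int_{\p D}m_k^\pm(\Lambda v_k^\pm+c_k^\pm).
\]
By (F3) and a conformal map, $m_k^+$ and $m_k^-$ converge in $L^1(\p D)$ and $L^1(D)$ to the same function $m_\infty$, which is positive in $D$. Hence
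\[
\int_Dm_\infty(v^+-v^-)+\Lambda\int_{\p D}m_\infty(v^+-v^-)=0.
\]
Since $v^+\ge v^-$, they are equal.

(ii) Multiplying the unknown by a small constant, we may assume $|c|\le1/100$ on $\K$. Then $|b_k^\pm-\beta_0|\le1/4$ for large $k$. Let $\|\cdot\|$ be the norm of $L^2(\p D)$, and let $v$ be smooth with $\Delta v=v$. Extend $\beta_0$ to $\overline D$. Integrating $\Div\big(\beta_0|\nabla v|^2-2(\beta_0\cdot\nabla v)\nabla v\big)$ and using $\int_D|\nabla v|^2+v^2=-\int_{\p D}v\,\p_nv$, we obtain the Rellich inequality
\[
\|\nabla v\|\le2\|\beta_0\cdot\nabla v\|+C\|v\|.
\]
Also $\int_{\p D}v\,\beta_0\cdot\nabla v\le C\|v\|^2$, so that $\|\beta_0\cdot\nabla v-\Lambda v\|^2\ge\|\beta_0\cdot\nabla v\|^2+(\Lambda^2-2C\Lambda)\|v\|^2$. For large $\Lambda$, therefore,
\begin{equation}\label{eq:rel}
\|\nabla v\|+\|v\|\le3\|\beta_0\cdot\nabla v-\Lambda v\|.
\end{equation}
By \eqref{eq:lin} and \eqref{eq:rel}, $\nabla v_k^\pm$ is bounded in $L^2(\p D)$. Its weak subsequential limits $\xi^\pm$ satisfy $b\cdot\xi^\pm-\Lambda v^\pm=c$. By Mazur's lemma, \eqref{eq:rel} passes to the limit of $v_k^+-v_k^-$. Thus $\|\xi^+-\xi^-\|+\|v^+-v^-\|\le\frac34\|\xi^+-\xi^-\|$, and $v^+=v^-$.
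\end{proof}

\subsection{Linear combinations of solutions}
Assume (a) or (b) of Theorem \ref{thm:main}, and let $u_1,u_2$ solve \eqref{eq:eff}. Taking the union of their data, we may use one datum $\K$ for both. Let $K$ bound $|b|$ and $|c|$ on $\K$. Let $O$ be the largest open subset of $\p\Om$ on which, for all $t_1,t_2\in\R$,
\begin{equation}\label{eq:good}
w=t_1u_1+t_2u_2\quad\text{satisfies}\quad|\p_nw|\le K|\nabla'w|+K|t_1+t_2|.
\end{equation}

\begin{lem}\label{lem:local}
If $x_0\in\p\Om\setminus\Gamma$, or if $d=1$ and $x_0\in\p\Om$, then $x_0\in O$.
\end{lem}

\begin{proof}
If $d=1$, take a smooth simply connected $D\subset\Om$ that coincides with $\Om$ near $x_0$. Otherwise take $D=\Om$. Choose a smooth $\beta_0$ with $\beta_0\cdot n=1$ on $\p D$, and with $\beta_0(x_0)=\bar\beta(x_0)$ if $x_0\notin\Gamma$. For small $r$, define a datum $\K^D$ by using $\K$ in $\overline{B_r(x_0)}$, using $(\beta_0,0)$ outside $B_r(x_0)$, and taking the convex hull of each fiber. It satisfies the hypotheses of Lemma \ref{lem:two}. Fix $\Lambda$ as in that lemma, and a smooth cutoff $\eta\ge0$ supported in $B_r(x_0)$ and equal to $1$ near $x_0$.

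The $u_i$ are H\"older continuous by Lemma \ref{lem:H}. By \cite[Thm. 8.34]{GT} there are $z_i\in C^{1,\alpha}(\overline D)$, vanishing on $\p D$, with
\[
\Delta z_i-z_i=\Div(2u_i\nabla\eta)-u_i\Delta\eta.
\]
Then $\eta u_i-z_i$ solves $\Delta v=v$, together with
\begin{equation}\label{eq:cut}
b\cdot\nabla v-\Lambda v=\eta c+u_i\,b\cdot\nabla\eta-\Lambda\eta u_i-\p_nz_i,\qquad(b,c)\in\K^D.
\end{equation}
To see this, divide test functions by $\eta$ where $\eta>0$, and note that $\nabla(\eta u_i)=0$ where $\eta=0$.

Let $(\beta_k,g_k)$ be the approximations of $\K^D$ constructed above. Let $v_{i,k}$ be the classical solution of $\Delta v=v$ and \eqref{eq:cut} with $(b,c)=(\beta_k,g_k)$. These functions are bounded and equicontinuous, and all their limits solve \eqref{eq:cut}. By Lemma \ref{lem:two}, $v_{i,k}\to\eta u_i-z_i$ uniformly. Hence $w_k=\sum t_i(v_{i,k}+z_i)$ converges to $w$ near $x_0$, where it satisfies
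\[
\Delta w_k=w_k,\qquad\beta_k\cdot\nabla w_k=(t_1+t_2)g_k+\Lambda(w_k-w).
\]
Lemma \ref{lem:test} gives \eqref{eq:good} there.
\end{proof}

\begin{lem}\label{lem:point}
The set $\p\Om\setminus O$ has no isolated point.
\end{lem}

\begin{proof}
Suppose that $0$ is such a point. All balls and spheres below are centered at $0$ and intersected with $\overline\Om$. Some $w=t_1u_1+t_2u_2$ violates \eqref{eq:good} at $0$. By symmetry and Lemma \ref{lem:test}, we may assume that $W=w-w(0)$ satisfies
\[
W\ge p\cdot x-C|x|^2\ \text{near }0,\qquad p\cdot n(0)>K|p'|+K|t_1+t_2|.
\]

\emph{Step 1: $W\ge c|x|^{1-\sigma}$ near $0$, for some $c,\sigma>0$.} Let $\psi=(|x|+(K+1)\varrho)^{1-\sigma}$. Since $\Delta|x|=d/|x|$, we have $\Delta\psi\ge0$ near $0$ if $\sigma$ is small. Also $\p_n\psi\ge K|\nabla'\psi|$ on $\p\Om\setminus\{0\}$ near $0$. Let
\[
\phi=p\cdot x-2C|x|^2-\kappa\varrho+N\varrho^2,
\]
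with $\kappa$ small and $N$ large. In a small ball $B_r$ we have $\phi<W$ off $0$, $\Delta\phi>\Delta W$, and $\p_n\phi>K|\nabla'\phi|+K|t_1+t_2|$ on $\p\Om$. For small $c$, the function $W-\phi-c\psi$ is nonnegative on $\p B_r\cup\{0\}$. It has no local minimum elsewhere, by the interior inequality and by \eqref{eq:good} off $0$. So it is nonnegative, and the claim follows.

\emph{Step 2: for $v=u_i-u_i(0)$, the ratio $v/W$ has a limit at $0$.} Let $\overline m_j$ and $\underline m_j$ be the maximum and minimum of $v/W$ on the sphere of radius $r_j=2^{-j}r$. Put $N_j=1+|\overline m_j|+|\underline m_j|$ and
\[
X=\overline m_jW-v,\qquad Y=v-\underline m_jW.
\]
These functions are nonnegative on $\p B_{r_j}\cup\{0\}$. Their Laplacians are $O(N_j)$, and off $0$ they satisfy \eqref{eq:ext} with $M=CN_j$. Comparison with $CN_j(\varrho+C\varrho^2-2r_j)$ gives $X,Y\ge-CN_jr_j$ in $B_{r_j}$. By Step 1,
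\begin{equation}\label{eq:mono}
\underline m_j-CN_jr_j^\sigma\le v/W\le\overline m_j+CN_jr_j^\sigma\quad\text{for }r_{j+1}\le|x|\le r_j.
\end{equation}
Fix $P\in\p B_{r_{j+1}}$, and apply Lemma \ref{lem:H} along this connected set. On it, $X\ge cX(P)-CN_jr_j$, the same holds for $Y$, and $W$ is comparable to $W(P)$ by Step 1. Since $X+Y=(\overline m_j-\underline m_j)W$, we get
\[
\overline m_{j+1}-\underline m_{j+1}\le(1-c)(\overline m_j-\underline m_j)+CN_jr_j^\sigma.
\]
As $\sum r_j^\sigma<\infty$, \eqref{eq:mono} shows that $N_j$ is bounded and that $\overline m_j$ and $\underline m_j$ converge. The last inequality shows that their limits agree. By \eqref{eq:mono}, $v/W$ has the same limit.

\emph{Step 3.} If this limit were nonzero, Step 1 would give $\pm v\ge c|x|^{1-\sigma}$ near $0$, for one choice of sign. Then $\pm v$ would be touched from below at $0$ by $k\varrho$ for every $k$. This contradicts the boundary condition for $u_i$, which holds at $0$. Hence $u_i-u_i(0)=o(W)$ for $i=1,2$. But $W$ is a linear combination of these two functions, so $W=o(W)$, which is absurd.
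\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (b), $O=\p\Om$ by Lemma \ref{lem:local}. In case (a), the compact set $\p\Om\setminus O$ is countable by Lemma \ref{lem:local} and has no isolated point by Lemma \ref{lem:point}, so it is empty. In both cases $w=u_1-u_2$ satisfies $\Delta w=w$ and $|\p_nw|\le K|\nabla'w|$. Then $\pm w-\kappa\phi_0$ has no positive maximum for any $\kappa>0$, and so $w=0$. This proves uniqueness.

Now let $v^\pm$ be the envelopes for the datum $\K_0$, shifted by $u_f$. By Proposition \ref{prop:inv}, both $v^\pm+u_f$ solve \eqref{eq:eff}, so they are the same function $\bar u$. Proposition \ref{prop:relax} gives $\bar u\le u_*\le u^*\le\bar u$, which is uniform convergence.
\end{proof}

\section{The Proof of Theorem \ref{thm:counter}}

In this section $d\ge2$ and $e=e_{d+1}$. Vectors orthogonal to $e$ are called horizontal. Since $c=0$ throughout, we regard the fibers of a boundary datum as sets of vectors $b$.

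\subsection{A planar cell problem}
For a bounded function $q$ on $\R/\Z$, let $\theta=\arctan q$, and let $\tilde\theta$ be its conjugate function. Let $\pi_q$ be the probability density proportional to $e^{\tilde\theta}\cos\theta$. Taking the mean of the holomorphic function $e^{-i(\theta+i\tilde\theta)}$ gives $\int q\,\pi_q=\tan\int\theta$.

\begin{lem}\label{lem:cell}
Let $\G\subset(\R/\Z)\times\{b:b\cdot e=1\}$ be compact, with fiber a single point $b(t)$ for all but finitely many $t$. Let $\eta$ be a horizontal unit vector, and let $\bar b=\int b\,\pi_{b\cdot\eta}\,dt$. If $\bar b\cdot p<0$, then there is a real finite combination $\psi(t,s)$ of the harmonic functions $e^{2\pi k(\pm it-s)}$, $k\ge1$, such that
\[
b\cdot\big(p+\psi_t(t,0)\eta+\psi_s(t,0)e\big)<0\quad\text{for all }(t,b)\in\G.
\]
\end{lem}

\begin{proof}
Otherwise the Hahn--Banach theorem gives a probability measure $\nu$ on $\G$ with $\int b\cdot p\,d\nu\ge0$ and $\int((b\cdot\eta)\psi_t+\psi_s)\,d\nu=0$ for all $\psi$. Let $w$ and $J$ be the $t$-marginals of $\nu$ and $(b\cdot\eta)\nu$. The negative Fourier coefficients of $w-iJ$ vanish. By (F3), $w-iJ$ has a density that is nonzero almost everywhere. Hence $J=(b(t)\cdot\eta)w$.

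The holomorphic extension of $w-iJ$ has positive real part, and its argument has boundary values $-\theta$, where $\theta=\arctan(b\cdot\eta)$. So it is a positive multiple of $e^{-i(\theta+i\tilde\theta)}$, and $w=\pi_{b\cdot\eta}\,dt$. This gives $\bar b\cdot p\ge0$, a contradiction.
\end{proof}

The conjugate function of $\mathbf 1_{(0,1/2)}$ is $\frac1\pi\log|\tan\pi t|$. We will use the odd increasing function
\[
\lambda(\alpha)=\frac{\int_{1/4}^{1/2}\tan^\alpha\pi t\,dt-\int_0^{1/4}\tan^\alpha\pi t\,dt}{\int_0^{1/2}\tan^\alpha\pi t\,dt},\qquad|\alpha|<1.
\]

\subsection{The coefficients}
Fix $R\ge1$ with $R\lambda(\frac12)\lambda(\frac14)\ge4$. Let $\tau$ be a mollification, at a small scale, of the square wave
\[
R\operatorname{sgn}(\sin2\pi t)\,e_1-R\operatorname{sgn}(\cos2\pi t)\,e_2.
\]
Then $\tau(t+\frac12)=-\tau(t)$ and $\tau(\frac38)=\sigma_0:=R(e_1+e_2)$. For horizontal unit $\eta$ put $T(\eta)=\int\tau\,\pi_{\tau\cdot\eta}\,dt$. The antisymmetry of $\tau$ gives $T(-\eta)=-T(\eta)$ and $T(\eta)\cdot\eta=0$.

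For the square wave itself, with $\alpha=\frac2\pi\arctan R\ge\frac12$, the densities for $\eta=e_1$ and $\eta=e_2$ are proportional to $|\tan\pi t|^\alpha$ and $|\tan\pi(t-\frac14)|^\alpha$. They give $T(e_1)=R\lambda(\alpha)e_2$ and $T(e_2)=-R\lambda(\alpha)e_1$. By (F3), a fine enough mollification satisfies
\begin{equation}\label{eq:T}
T(e_1)=\kappa_1e_2,\qquad T(-e_2)=\kappa_2e_1,\qquad2/\lambda(\tfrac14)\le\kappa_i\le R.
\end{equation}

Let $X$ be a periodic primitive of $\tau$, and define $A$ and $B$ by
\[
L=\sum_{i\le d}\p_i^2+\big(\p_{d+1}-\tau(y_{d+1})\cdot\nabla\big)^2.
\]
This operator is in divergence form, so $m=1$, and $B=-\frac{d\tau}{dt}(y_{d+1})$ is centered. In the coordinates $Y=y+X(y_{d+1})$ it is the Laplacian, so $\bar A=\mathrm{Id}$. With $\beta=n$ and $g=0$, the set $\K_0$ depends only on the normal, and we write $\K_0(n)$.

\begin{lem}\label{lem:dir}
For $n\ne\pm e$ write $e-(e\cdot n)n=\delta\eta$, with $\delta>0$ and $|\eta|=1$. If $n\to e$ and $\eta\to\eta_0$, then $\K_0(n)\to\{e+T(\eta_0)\}$.
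\end{lem}

\begin{proof}
Suppose that $(e+T(\eta_0))\cdot p<0$. Take $\psi$ from Lemma \ref{lem:cell}, with $b(t)=e+\tau(t)$ and direction $\eta_0$. On $H_z$ set
\[
V=p\cdot Y+\delta^{-1}\psi\big(Y\cdot e-(e\cdot n)(Y-z)\cdot n,\ \delta(Y-z)\cdot n\big).
\]
The two arguments of $\psi$ have $Y$-gradients $\delta\eta$ and $\delta n$, so $LV=0$. On $\p H_z$ put $t=y_{d+1}$. There $Y\cdot e=t$ and $(Y-z)\cdot n=X(t)\cdot n=O(\delta)$. Hence the bounded function $V-p\cdot y$ has boundary values $F(t)$, with $F$ smooth, periodic and independent of $z$. Thus $V=\Phi^z_p+W^z_F$, and
\[
a\cdot p+\I F=\p_nV=\big(n+(e\cdot n)\tau(t)\big)\cdot(p+\psi_t\eta+\psi_sn).
\]
By the choice of $\psi$, this is negative once $(n,\eta)$ is close to $(e,\eta_0)$. So every limit point $b$ of $\K_0(n)$ has $b\cdot p\le0$. Since this holds for all such $p$, and $b\cdot e=1$, we get $b=e+T(\eta_0)$.
\end{proof}

As $T(e_1)\neq T(-e_1)$, this proves the last assertion of Theorem \ref{thm:counter}.

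\subsection{One corrugation}
Let $\sigma\in\operatorname{span}(e_1,e_2)$ and $\{i,j\}=\{1,2\}$. Consider the periodic field
\begin{equation}\label{eq:lam}
b(t)=e+\sigma\ \text{on }(0,\tfrac12),\qquad e+\kappa_ie_j\ \text{on }(\tfrac12,\tfrac34),\qquad e-\kappa_ie_j\ \text{on }(\tfrac34,1).
\end{equation}
With $\theta_0=\arctan\sigma_i$, the density $\pi_{b\cdot e_i}$ is proportional to $|\tan\pi t|^{\theta_0/\pi}$, multiplied by $\cos\theta_0$ on $(0,\frac12)$. Therefore $\int b\,\pi_{b\cdot e_i}=e+M_i(\sigma)$, where
\[
M_i(\sigma)=\frac{\cos\theta_0\ \sigma+\lambda(\theta_0/\pi)\,\kappa_ie_j}{1+\cos\theta_0}.
\]
Let $Q_i=\{\sigma:\ 1\le\sigma_i\le R,\ 0\le\sigma_j\le R\}$. The map $M_i$ is odd, and \eqref{eq:T} gives
\begin{equation}\label{eq:Q}
M_i(\pm Q_i)\subset\pm Q_j.
\end{equation}
Note also that $\sigma_0\in Q_1\cap Q_2$.

Let $E_0$ be the open unit ball of $\R^d$. Let $\Om_0\subset\{x_{d+1}>1\}$ be a smooth convex domain whose boundary contains $\overline{E_0}\times\{1\}$ and is strictly convex elsewhere. Fix a smooth $f\ge0$, not identically zero, supported in a closed ball $B_*\subset\Om_0$.

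The domain $\Om_k$ is obtained from $\Om_0$ by replacing the flat face with the graph of $1+h_k$, as follows. Put $h_0=0$, and let $\zeta_0(\hat x)=\exp(-1/(1-|\hat x|^2))$ on $E_0$ and $\zeta_0=0$ elsewhere. Let $\varphi$ be the periodic function equal to $\exp(-1/\sin2\pi t)$ on $(0,\frac12)$ and to $0$ on $[\frac12,1]$. Let $i_0,i_1,\dots$ alternate between $1$ and $2$. With $i=i_{k+1}$ and a small $\ell=\ell_{k+1}$ to be chosen, define
\[
h_{k+1}=h_k-(-1)^i\exp(-1/\ell)\,\zeta_k\,\varphi\Big(\frac{x_i}\ell-\frac12\Big),\qquad\zeta_{k+1}=\zeta_k\,\varphi\Big(\frac{x_i}\ell\Big),\qquad E_{k+1}=\{\zeta_{k+1}>0\}.
\]
Then $h_k=0$ on $E_k$, and $h_{k+1}\to h_k$ in $C^\infty$ as $\ell\to0$.

Let $K_0\ge2R+1$ bound all the sets $\K_0(n)$, and let $\mathcal B=\{b:\ b\cdot e=1,\ |b|\le K_0\}$. For $|\sigma|\le2R$, let $\cS_k(\sigma)$ be the set of continuous solutions of $\Delta u-u=f$ in $\Om_k$ with the following boundary datum:
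\[
\{e+\sigma\}\ \text{on }E_k\times\{1\},\qquad\mathcal B\ \text{at the other points where }n=e,\qquad\K_0(n)\ \text{elsewhere}.
\]
These functions are bounded by $\|f\|_\infty$, and Lemma \ref{lem:H} gives H\"older bounds for them. We write $\cS_k(Q)$ for the union over $\sigma\in Q$.

\begin{lem}\label{lem:step}
Fix $\Om_k$, and let $i=i_{k+1}$.
\begin{itemize}
\item[(i)] If $\ep\to0$ with $\tau(1/\ep)=\sigma$, then a subsequence of the solutions $u^\ep$ in $\Om_k$ converges uniformly to an element of $\cS_k(\sigma)$.
\item[(ii)] If $\ell\to0$, $\sigma_\ell\to\sigma\in\pm Q_i$ and $u_\ell\in\cS_{k+1}(\sigma_\ell)$, then a subsequence of $u_\ell$ converges to an element of $\cS_k(M_i(\sigma))$.
\end{itemize}
\end{lem}

\begin{proof}
(i) In the coordinates $x+\ep X(x_{d+1}/\ep)$, the operator $L^\ep$ is the Laplacian. So a subsequence converges locally uniformly in $\Om_k$. By Proposition \ref{prop:relax} and Lemma \ref{lem:H}, its half-relaxed limits coincide on $\overline{\Om_k}$ and solve the boundary condition with datum $\K_0$. On the open flat piece, the condition $\p_nu^\ep=0$ reads $(e+\sigma)\cdot\nabla u^\ep=0$ in the new coordinates, and this passes to the limit.

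(ii) The domains converge smoothly to $\Om_k$, so a subsequence converges uniformly to some $u$. By stability, only the condition at points $x_0\in E_k\times\{1\}$ needs proof. We treat the subsolution inequality, the other being symmetric. Let $u-\phi$ have a strict local maximum at $x_0$, with $\phi$ smooth and $\Delta\phi$ very negative. Suppose that $p=\nabla\phi(x_0)$ satisfies $(e+M_i(\sigma))\cdot p<0$.

Let $\G$ be the graph of \eqref{eq:lam}, with fiber $\mathcal B$ at $t=0,\frac12,\frac34$. Take $\psi$ from Lemma \ref{lem:cell} with $\eta=e_i$. The function
\[
u_\ell-\phi-\ell\,\psi\big(x_i/\ell,\ (x_{d+1}-1)/\ell\big)
\]
has local maxima $x^\ell\to x_0$. Since $\psi$ is harmonic, they lie on the boundary. Along a subsequence, $x^\ell_i/\ell\to t$ modulo $1$, and the vectors given by the boundary condition at $x^\ell$ converge to some $b$. Then
\[
b\cdot(p+\psi_t(t,0)e_i+\psi_s(t,0)e)\ge0.
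\]
We reach a contradiction by showing that $(t,b)\in\G$.

This is clear for $t=0,\frac12,\frac34$. If $t\in(0,\frac12)$, then $x^\ell$ lies over $E_{k+1}$, and $b=e+\sigma$. If $t\in(\frac12,\frac34)$, then $\nabla h_{k+1}\to0$ at $x^\ell$, and its direction tends to $e_1$ when $i=1$ and to $-e_2$ when $i=2$. The vector $\eta$ of Lemma \ref{lem:dir} has the same limit, so $b=e+\kappa_ie_j$ by \eqref{eq:T}. For $t\in(\frac34,1)$ the signs are reversed.
\end{proof}

\begin{lem}\label{lem:disj}
If $\sigma\ne\tilde\sigma$, then $\cS_0(\sigma)\cap\cS_0(\tilde\sigma)=\emptyset$.
\end{lem}

\begin{proof}
A common element $u$ is smooth up to $E_0\times\{1\}$ by (F4). Let $\xi=\sigma-\tilde\sigma$ and $v=\xi\cdot\nabla u$. Subtracting the two boundary conditions gives $v=0$ on that face. Differentiating one of them gives $\p_nv=-\sigma\cdot\nabla v=0$ there. By unique continuation, $v=0$ in $\Om_0\setminus B_*$. Now multiply $\Delta v-v=\xi\cdot\nabla f$ by $\exp(x\cdot\xi/|\xi|)$ and integrate. The result is $0=-|\xi|\int f\exp(x\cdot\xi/|\xi|)\,dx$, which is false.
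\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The sets $\cS_0(\pm Q_{i_0})$ are compact, and they are disjoint by Lemma \ref{lem:disj}. Their restrictions to $B_*$ are also disjoint, since the difference of two solutions is analytic. Choose open neighborhoods $\mathcal O^\pm\subset C(B_*)$ of these restrictions, with disjoint closures.

Suppose that $\Om_k$ has been chosen with $\cS_k(\pm Q_{i_k})|_{B_*}\subset\mathcal O^\pm$. Since $\tau(\frac38)=\sigma_0$ and $\tau(\frac78)=-\sigma_0$, Lemma \ref{lem:step}(i) provides $\ep_k^\pm<2^{-k}$ for which the solutions of \eqref{eq:eps} in $\Om_k$ restrict to elements of $\mathcal O^\pm$. For these two fixed values of $\ep$, the same is true in every domain sufficiently close to $\Om_k$ in $C^3$.

By Lemma \ref{lem:step}(ii) and \eqref{eq:Q}, the inductive hypothesis holds for $\Om_{k+1}$ whenever $\ell_{k+1}$ is small enough. We also take the $\ell_{k+1}$ so small that $|E_{k+1}|\le\frac23|E_k|$, and that $h_k$ converges in $C^\infty$ to a function $h$ that meets all the closeness requirements above. In the resulting domain $\Om$ we have $u^{\ep_k^\pm}|_{B_*}\in\mathcal O^\pm$ for every $k$. So $u^\ep$ does not converge on $B_*$.

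It remains to measure $\Gamma$. It is countable away from the modified face. Since $|E_k|\to0$, almost every point of $E_0$ lies in one of the open sets $\{h_{k+1}\ne h_k\}$. On each component of such a set, $h$ is real analytic and nonzero, and it vanishes on the boundary. So $h$ is not affine there, and every level set of $\nabla h$ is null. Hence $\Gamma$ is null.
\end{proof}

\section{Two Remaining Questions}

For $d\ge2$, our theorems do not decide the case of every real analytic domain. There $\Gamma$ may contain curves, while the example above needs infinitely many scales. Does homogenization always hold in such domains?

The proof of Theorem \ref{thm:main} is qualitative. What is the rate of convergence in uniformly convex domains?

\appendix
\section{Standard Facts and Two Auxiliary Lemmas}\label{app}

\begin{itemize}
\item[(F1)] Consider a linear uniformly elliptic equation with $C^\gamma$ coefficients, with $C^{1,\gamma}$ Dirichlet data or with a $C^\gamma$ oblique condition. If the maximum principle holds, there is a unique solution that is $C^2$ inside and $C^{1,\gamma}$ up to the boundary, with the usual local estimates \cite{GT,Li}. Bounded solutions in half-spaces are obtained by exhaustion.
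\item[(F2)] Let $D$ be smooth and bounded, $\Lambda\ge0$, and let $\beta,\omega,g$ be smooth with $\beta\cdot n=1$. Then $\Delta v=v$ has a solution in $C^2(\overline D)$ satisfying $\beta\cdot\nabla v+\omega\sqrt{1+|\nabla'v|^2}-\Lambda v=g$ on $\p D$ \cite{LT}. It is smooth by Schauder theory.
\item[(F3)] If $|\theta|\le\theta_0$ on the circle and $q\theta_0<\pi/2$, then $\int e^{q|\tilde\theta|}\le C(q\theta_0)$ (Zygmund). Consequently, if $|\theta_k|\le\theta_0<\pi/2$ and $\theta_k\to\theta$ almost everywhere, then $e^{\tilde\theta_k}\to e^{\tilde\theta}$ in $L^1$. A nonzero measure whose negative Fourier coefficients vanish has a density that is nonzero almost everywhere (F. and M. Riesz). See \cite[Chp. II, III]{Ga}.
\item[(F4)] A viscosity solution of $\Delta u=h\in C^\alpha$, with a constant oblique condition on a flat boundary piece, is $C^2$ up to that piece \cite{LZ}.
\end{itemize}

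\begin{lem}\label{lem:test}
Suppose that $\Delta u$ is bounded below in the viscosity sense. To verify a subsolution inequality on an open part of $\p D$, it suffices to use smooth $\phi$ for which the maximum is strict and $\Delta\phi$ is as negative as we wish. Consequently, a uniform limit of solutions for uniformly bounded data $\K_k$, with uniformly bounded Laplacians, is a solution for any datum containing all limit points of the $\K_k$.
\end{lem}

\begin{proof}
Let a $C^1$ function with gradient $p$ touch $u$ from above at $0\in\p D$. In normal coordinates $(x',\varrho)$, and with $N>d$, consider
\[
\phi_r=p\cdot x+\kappa\big(|x'|^2/r+\varrho-N\varrho^2/r\big)\quad\text{on}\quad\{|x'|\le r,\ \varrho\le r/(2N)\}.
\]
On the top and the sides of this cylinder, $\phi_r\ge p\cdot x+\kappa r/(4N)$. Also $\Delta\phi_r\to-\infty$ as $r\to0$. So for small $r$ the maximum of $u-\phi_r$ lies on $\p D$ and off the sides, at a point where $|\nabla\phi_r-p|\le C\kappa$. Make it strict by adding a quartic, and then let $r,\kappa\to0$, using that the datum is closed. For the last assertion, note that with such test functions the maxima for the approximating solutions lie on the boundary.
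\end{proof}

\begin{lem}\label{lem:H}
Let $D$ be a smooth domain or a half-space, let $r$ be small, and let $B_r^+$ be the intersection of $\overline D$ with a ball centered on $\p D$. Suppose that $w$ is continuous in $B_{2r}^+$ and $C^2$ inside $D$, that $|Lw|\le M$ or $|\Delta w|\le M$, and that \eqref{eq:ext} holds. Then, for some $\alpha>0$ and all $\rho\le r$,
\[
\osc_{B_\rho^+}w\le C(\rho/r)^\alpha\big(\osc_{B_{2r}^+}w+Mr\big),\qquad\text{and}\qquad\sup_{B_r^+}w\le C\big(\inf_{B_r^+}w+Mr\big)\ \text{ if }w\ge0.
\]
Suppose instead that $w$ is bounded and given only inside $D$, and that the two halves of \eqref{eq:ext} hold for an upper and a lower semicontinuous extension $\overline w\ge\underline w$. Then the first estimate holds with oscillation $\sup\overline w-\inf\underline w$. In particular $\overline w=\underline w$.
\end{lem}

\begin{proof}
Use normal coordinates $(x',s)$ centered at any boundary point. On the cylinder $\{|x'|<\rho,\ 0<s<\rho/(2N)\}$ let
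\[
\varphi=1-2|x'|^2/\rho^2+Ns/\rho+N^2s^2/\rho^2.
\]
For large $N$ we have $L\varphi>\rho^{-2}$ inside, and $\p_s\varphi>K|\nabla'\varphi|+1/\rho$ on the bottom. Also $\varphi\le0$ on the sides, $\varphi\le2$ everywhere, and $\varphi\ge\frac12$ for $|x'|\le\rho/2$. Let $P$ be the center of the top, and let $v\ge0$ satisfy the interior hypothesis and the supersolution half of \eqref{eq:ext}. The interior Harnack inequality on the top, and comparison with a multiple of $\varphi$, give
\[
v\ge c\,v(P)-CM\rho\quad\text{on the part of the cylinder where }|x'|\le\rho/2.
\]
Applied to $\sup\overline w-\overline w$ and $\underline w-\inf\underline w$, this gives the decay of oscillation.

If $w\ge0$, it also gives $\inf_{B_r^+}w\ge c\,w(P)-CMr$ for an interior point $P$ at scale $r$. Interior Harnack chains give $w\le C(r/s)^{N'}(w(P)+Mr)$ for some $N'$. Combining this with the decay of oscillation, we get for $r\le r_1<r_2\le\frac32r$
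\[
\sup_{B_{r_1}^+}w\le\tfrac12\sup_{B_{r_2}^+}w+C\Big(\frac r{r_2-r_1}\Big)^{N'}(w(P)+Mr).
\]
The standard iteration then yields $\sup_{B_r^+}w\le C(w(P)+Mr)$.
\end{proof}

\end{document}
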